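# A characterization of effective descent for locales and toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A map of locales is an effective descent morphism if and only if it has a lifting property for two countable spaces: the ordinal $\omega^2+1$ and the rationals. The first property alone characterizes pullback-stable effective descent for sheaves and for ordered sheaves. The same criteria hold for geometric morphisms of Grothendieck toposes. The answer differs from the known one for topological spaces, even for maps of Polish spaces.

## 1. Introduction

Stubbe [St] extends to quantaloids the theorem of Joyal and Tierney that suplattices over a locale are modules on its frame. He ends by comparing the sheaves, ordered sheaves and modules on a locale.

Joyal and Tierney proved their theorem in order to study *descent*: for which maps $p:X\to Y$ is a structure over $Y$ the same as a structure over $X$ with gluing data? For modules they found the exact answer, purity of the frame homomorphism [JT, Ch. II]. For sheaves and for locales they found a sufficient condition. We give necessary and sufficient conditions for sheaves, ordered sheaves and locales.

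A *descent datum* for $p$ is a locale over $X$ with an action of the equivalence relation $X\times_YX$. Pullback gives a functor from $\mathbf{Loc}/Y$ to descent data, and a datum is *effective* if it lies in the essential image. The map $p$ is a *descent morphism* if this functor is fully faithful, and an *effective descent morphism* if it is an equivalence. We call $p$ *universally effective for sheaves* if the analogous functor for sheaves is an equivalence for every pullback of $p$. We use the same phrase for other structures and for geometric morphisms.

### Previous results

Open surjections [JT], proper surjections [V] and, more generally, Plewe's triquotient surjections [P] are effective descent morphisms of locales. These remain the criteria in use; see, for example, [MW]. For toposes the standard sufficient conditions are open and proper surjectivity [Jo, C5.1].

For topological spaces, Reiterman and Tholen [RT] characterized effective descent using ultrafilters. For finite spaces their condition says that chains $y_0\le y_1\le y_2$ lift [JS]. I know of no previous characterization for locales or toposes.

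### New results

Fix copies of the compact ordinal spaces $\omega+1$ and $\omega^2+1$ inside $\mathbb Q$. Let $K$ be one of these, or $\mathbb Q$ itself.

A continuous map $p:X\to Y$ **lifts $K$** if, for every continuous $c:K\to Y$, there are a topological embedding $e:K\to K$ and a continuous $l:K\to X$ with $pl=ce$. Thus $c$ lifts after restriction to a smaller copy of $K$.

For locales we need this condition with parameters. A *Boolean locale* is a nonzero locale whose frame is Boolean. For such a $B$, form the join of sublocales
$$K[B]=\bigvee_{t\in K}B\times\{t\}\ \subseteq\ B\times\mathbb R .$$
A map $B'\to B$ induces a map $\rho:K[B']\to K[B]$.

**Definition.** A locale map $p:X\to Y$ **generically lifts $K$** if, for every Boolean $B$ and every $c:K[B]\to Y$, there are

- a surjection of Boolean locales $B'\to B$,
- an embedding $e:K[B']\to K[B']$ over $B'$, and
- a map $l:K[B']\to X$,

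such that $pl=c\rho e$. For geometric morphisms use the same definition with $pl\cong c\rho e$, identifying a locale with its topos of sheaves.

**Theorem A.** Let $p:X\to Y$ be any map of locales.

1. $p$ is a descent morphism if and only if it generically lifts $\omega+1$.
2. $p$ is universally effective for sheaves, or equivalently for ordered sheaves, if and only if it generically lifts $\omega^2+1$.
3. $p$ is an effective descent morphism if and only if it generically lifts both $\omega^2+1$ and $\mathbb Q$.

One Boolean locale suffices for the test. If both frames have presentations with at most $\kappa\ge\aleph_0$ generators and relations, take $B=B'$ to be given by the regular open algebra of $\kappa^{\mathbb N}$. If they are countably presented, one may take $B=B'=1$, and "generically lifts" becomes "lifts".

**Theorem B.** A geometric morphism of Grothendieck toposes is universally effective for objects if and only if it generically lifts $\omega^2+1$. It is universally effective for internal locales if and only if it generically lifts both $\omega^2+1$ and $\mathbb Q$.

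**Corollary C.** For maps of locales, each of the following implications holds and is strict:
$$\text{triquotient surjection}\Rightarrow\text{effective descent}\Rightarrow\text{universally effective for sheaves}\Rightarrow\text{descent}.$$
There is a map of Polish spaces that is an effective descent morphism of topological spaces but not of locales.

We first treat countably presented locales by descriptive set theory. We then use the module theorem to pass to a Boolean-valued universe in which the given locales are countably presented. The proofs are in ZFC; unlike those of [JT, V, P], they are not constructive.

The role of double limits comes from [RT]. Collapsing cardinals is a familiar device for locales [JT, C2, MW]. Step 3 of Proposition 3.1 adapts Michael's argument for biquotient maps [M1], and Lemma 3.2 belongs to the tradition of completeness-preservation theorems such as those in [M2].

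## 2. Preliminaries

We write $\mathcal O(X)$ for the frame of $X$ and identify sheaves with local homeomorphisms. We use the following known facts.

**(D1)** Descent morphisms are exactly the pullback-stable regular epimorphisms [JTh]. Effective descent morphisms are stable under pullback [ST]. A locale map $q:W\to Z$ is a regular epimorphism exactly when $q^*$ identifies $\mathcal O(Z)$ with the *saturated* opens of $W$, those whose two pullbacks to $W\times_ZW$ agree.

**(D2)** Open surjections of locales or toposes are universally effective for sheaves and for locales. Every Grothendieck topos admits an open surjection from a locale [JT, Chs. VII–VIII].

A subset of a space is $\mathbf\Pi^0_2$ if it is a countable intersection of sets of the form (closed $\cup$ open). In a metrizable space this means $G_\delta$. A *quasi-Polish space* is a space homeomorphic to a $\mathbf\Pi^0_2$ subspace of $\mathbb S^{\mathbb N}$, where $\mathbb S$ is the Sierpiński space.

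**(P1)** Quasi-Polish spaces are equivalent to countably presented locales [H]. Consequently their finite limits as spaces and as locales agree.

**(P2)** Polish spaces are quasi-Polish. Quasi-Polish spaces are Baire and standard Borel. A subspace of one is quasi-Polish exactly when it is $\mathbf\Pi^0_2$. A space covered by countably many open quasi-Polish subspaces is quasi-Polish [dB, C1].

**(P3)** Every quasi-Polish space is the image of a Polish space under a continuous open surjection. A subset is $\mathbf\Pi^0_2$ if its preimage under this surjection is [dB; C1, §7].

We also use Suslin's theorem that an analytic set with analytic complement is Borel, and Sierpiński's theorem that a nonempty countable metrizable space without isolated points is homeomorphic to $\mathbb Q$.

**Lemma 2.1.** Let $A$ be a Borel subset of a quasi-Polish space $T$ that is not $\mathbf\Pi^0_2$. There is a continuous $h:2^{\mathbb N}\to T$ with $h^{-1}(A)$ countable and dense.

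*Proof.* By (P3) we may assume that $T$ is Polish. Hurewicz's theorem [K, 21.18] says that if an analytic set is not $F_\sigma$, then its complement meets some Cantor set in a countable dense subset. Apply this to $T\setminus A$. ∎

Convergent sequences always come with a specified limit. Write the points of $\omega^2+1$ as $(m,n)$, $m$ and $\infty$, where $(m,n)\to m$ as $n\to\infty$, and $m\to\infty$.

An *array* in a space is a family with $t_{mn}\to t_m$ for each $m$, and $t_m\to t$. A *subarray* keeps infinitely many $m$ and, for each of these, infinitely many $n$.

**Lemma 2.2.** Each lifting property implies surjectivity and is stable under pullback of spaces. For a map $p$ of first countable spaces:

- (a) $p$ lifts $\omega+1$ if and only if every convergent sequence has a subsequence that lifts, together with its limit. Such a map is a quotient map.
- (b) $p$ lifts $\omega^2+1$ if and only if every array has a subarray that lifts to an array. Such a map lifts $\omega+1$.

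*Proof.* The first sentence and (a) follow from the definitions.

For (b), take an array and a neighbourhood base $(N_j)$ of open sets at $t$. Delete finitely many terms from row $m$ so that the row lies in every $N_j$ with $j\le m$ and $t_m\in N_j$. The result is a continuous map on $\omega^2+1$.

The indices of a subarray form a copy of $\omega^2+1$. Conversely, a self-embedding of $\omega^2+1$ fixes $\infty$ and sends each point $m$ to a point of the same kind, so its image contains the indices of a subarray. This proves the equivalence. For the last assertion take $t_{mn}=t_m$. ∎

## 3. The countably presented case: sufficiency

In Sections 3 and 4, $p:X\to Y$ is a map of quasi-Polish spaces.

**Proposition 3.1.** Suppose $p$ lifts $\omega^2+1$. Let $a:E\to X$ carry a descent datum, with $E$ quasi-Polish. There is a second countable $T_0$ space $Z$ over $Y$ such that $E$, with its datum, is the topological pullback $X\times_YZ$.

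*Proof.* By (P1) the action is a continuous map $\theta:X\times_YE\to E$. Let $\pi:E\to Z$ be the map to the orbit space, with the quotient topology, and let $f:Z\to Y$ be the induced map. Then $(a,\pi):E\to X\times_YZ$ is a continuous bijection. We use it to write points of $E$ as pairs $(x,z)$.

Write $z_n\rightsquigarrow z$ if this sequence and its limit are the image of a convergent sequence $e_n\to e$ in $E$. This relation holds for constant sequences and passes to subsequences. Applying $\theta$ to $(x_n,e_n)$ gives:

$(*)$ If $z_n\rightsquigarrow z$, and $x_n\to x$ is any lift of $fz_n\to fz$, then $(x_n,z_n)\to(x,z)$ in $E$.

*Step 1. If $z_{mn}\rightsquigarrow z_m$ for each $m$ and $z_m\rightsquigarrow z$, then $z_{m_kn_k}\rightsquigarrow z$ for some $m_1<m_2<\cdots$ and some $n_k$.*

The image in $Y$ is an array. Lift a subarray to $X$. By $(*)$ this gives an array in $E$, which has a convergent diagonal sequence because $E$ is first countable.

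It follows that the operator
$$A\mapsto\{z: z_n\rightsquigarrow z\text{ for some }z_n\in A\}$$
is idempotent. It is monotone and enlarges $A$. Its fixed sets are those with sequentially closed preimage in $E$, that is, the closed sets of $Z$. Hence it is the closure operator of $Z$.

*Step 2. If $z_n\to z$ in $Z$, then $z_{n_k}\rightsquigarrow z$ for some subsequence.*

For each $m$, the point $z$ is in the closure of $\{z_j:j\ge m\}$. So there are indices $j(m,n)\ge m$ with $z_{j(m,n)}\rightsquigarrow z$ as $n\to\infty$. Apply Step 1 with every row limit equal to $z$. The resulting indices $j(m_k,n_k)$ tend to infinity, so they have a strictly increasing subsequence.

*Step 3. $Z$ is second countable.*

Let $\mathcal B$ be a countable base of $E$ closed under finite unions. We show that the sets $\operatorname{int}\pi(U)$, for $U\in\mathcal B$, form a base. Let $z\in W$ with $W$ open, and write $\pi^{-1}W$ as an increasing union of sets $U_m\in\mathcal B$.

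Suppose $z\notin\operatorname{int}\pi(U_m)$ for every $m$. Choose $z_{mn}\rightsquigarrow z$ with $z_{mn}\notin\pi(U_m)$. Step 1 gives $e_k\to e$ with $\pi e=z$ and $e_k\notin U_{m_k}$. But $e$ lies in some $U_m$, so $e_k\in U_m\subseteq U_{m_k}$ for large $k$, a contradiction.

*Step 4. Conclusion.*

The space $X\times_YZ$ is now first countable. Suppose a sequence converges in it. By Step 2 and $(*)$, every subsequence has a further subsequence converging to the same limit in $E$. So the sequence converges in $E$, and $(a,\pi)$ is a homeomorphism.

If $z,z'$ are topologically indistinguishable, then $fz=fz'$. For $x$ over this point, $(x,z)$ and $(x,z')$ are indistinguishable in $E$. Hence $z=z'$. ∎

A pullback of spaces need not be a pullback of locales. This is where the rationals enter.

**Lemma 3.2.** Let $q:X'\to Y'$ be a map of quasi-Polish spaces that lifts $\mathbb Q$. If $S\subseteq Y'$ and $q^{-1}S$ is $\mathbf\Pi^0_2$, then $S$ is $\mathbf\Pi^0_2$.

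*Proof.* Since $q$ is surjective, $S$ and its complement are analytic, so $S$ is Borel. Suppose it is not $\mathbf\Pi^0_2$. Lemma 2.1 gives $h:2^{\mathbb N}\to Y'$ with $D=h^{-1}S$ countable and dense. As $D\cong\mathbb Q$, there are a nonempty $D'\subseteq D$ without isolated points and a continuous $l:D'\to q^{-1}S$ with $ql=h|_{D'}$.

Let $F$ be the closure of the graph of $l$ in the quasi-Polish space $2^{\mathbb N}\times_{Y'}q^{-1}S$. It is a nonempty Baire space. It is covered by the countably many closed sets $F_d=\{(t,x)\in F:t=d\}$, for $d\in D$.

A nonempty open subset of $F$ contains $(t,l(t))$ for all $t$ in a nonempty open subset of $D'$, hence for infinitely many $t$. So every $F_d$ is nowhere dense, a contradiction. ∎

**Proposition 3.3.** In Proposition 3.1:

- (a) If $a$ is a local homeomorphism, the datum comes from a sheaf on $Y$.
- (b) If $p$ also lifts $\mathbb Q$, the datum comes from a locale over $Y$.

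*Proof.* (a) For $W\subseteq Z$ open, $p^{-1}(fW)=a(\pi^{-1}W)$ is open. Since $p$ is a quotient map, $f$ is open.

The map $E\times_XE\to Z\times_YZ$ is a topological pullback of $p$, so it is a quotient map by Lemma 2.2. The preimage of the diagonal is the diagonal, which is open. Thus $f$ is open and has open diagonal, so it is a local homeomorphism. By (P2), $Z$ is quasi-Polish, and by (P1) the pullback is also a pullback of locales.

(b) Embed $Z$ in $Y\times\mathbb S^{\mathbb N}$ over $Y$, using a countable base. Its preimage under $p\times\mathrm{id}$ is homeomorphic to $E$, hence is $\mathbf\Pi^0_2$. By Lemma 3.2, $Z$ is quasi-Polish. Again (P1) applies. ∎

## 4. The countably presented case: necessity

All descent hypotheses in this section refer to the category of all locales.

**Lemma 4.1.** A map that is universally effective for sheaves is a descent morphism. If $p$ is a descent morphism, it lifts $\omega+1$.

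*Proof.* Restrict descent for sheaves to subterminal objects. It then says that every pullback of the map is a regular epimorphism, so (D1) gives the first claim.

Let $p$ be a descent morphism. Each fibre over a point is a nonzero countably presented locale, so has a point. Thus the pullback of $p$ along any $c:\omega+1\to Y$ is surjective on points and a regular epimorphism, hence a quotient map. Its fibre over the limit point is therefore not open. So some sequence outside that fibre converges to a point in it, and a subsequence lifts a subsequence of $c$. ∎

**Proposition 4.2.** If $p$ is an effective descent morphism, or is universally effective for sheaves, then $p$ lifts $\omega^2+1$.

*Proof.* After pulling back, we may assume that $Y=\omega^2+1$ and, for a contradiction, that no subarray of the identity lifts. By Lemma 4.1, $p$ lifts $\omega+1$. We construct a double cover with a descent datum that comes from no locale over $Y$.

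Let $\chi:Y\to\mathbb Z/2$ be the indicator of the isolated points $(m,n)$. Put
$$A=(\chi p)^{-1}(1),\qquad X_\infty=p^{-1}(\infty),\qquad U=X\setminus X_\infty,\qquad F=U\cap(\overline A\setminus A).$$
The sets $A$ and $U$ are open. If a point of $X_\infty$ were in $\overline F$, first countability would give an array $x_{kj}\to x_k\to x$ with $x_{kj}\in A$, $x_k\in F$ and $x\in X_\infty$. After thinning, it would lift a subarray of the identity. Hence $F$ is closed.

Put $V=X\setminus F$. Then $U,V$ cover $X$, and $X_\infty\subseteq V$. The function $\chi p$ is locally constant on $U\cap V=A\sqcup(U\setminus\overline A)$. We can therefore topologize the set $E=X\times\mathbb Z/2$ as a double cover of $X$ with trivializing sections
$$s_i(x)=(x,i)\ \text{ over }U,\qquad t_i(x)=(x,\,i+\chi px)\ \text{ over }V .$$
The action $\theta(x',(x,i))=(x',i)$ preserves both trivializations. It is continuous because $U\times_YU$ and $V\times_YV$ cover $X\times_YX$. Since $E$ is quasi-Polish, this is a descent datum of locales, and of sheaves.

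Suppose it comes from a locale $Z$ over $Y$. Then $\mathcal O(E)$ is generated by opens pulled back from $X$ and from $Z$, and the latter are invariant under $\theta$. Write $\pi=p\times\mathrm{id}:E\to Y\times\mathbb Z/2$. By second countability,
$$t_0(V)=\bigcup_{j\in\mathbb N}(O_j\times\mathbb Z/2)\cap\pi^{-1}W_j,$$
where $O_j$ is open in $X$ and $\pi^{-1}W_j$ is open in $E$. Let $S_j=\{y:(y,0)\in W_j\}$. We claim:

- If $m\in S_j$, then $(m,n)\in S_j$ for all large $n$.
- If $\infty\in S_j$, then $m\in S_j$ for all large $m$.

If either fails, lift a subsequence of the exceptional points together with its limit. Applying $s_0$ in the first case, and $t_0$ in the second, contradicts the openness of $\pi^{-1}W_j$.

Choose $n(m)$ so that $y_m=(m,n(m))$ lies in every $S_j$ with $j\le m$ and $m\in S_j$. Then $y_m\to\infty$, and $y_m$ is eventually in each $S_j$ containing $\infty$. Lift a subsequence to $x_k\to x\in X_\infty$.

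Since $(x,0)\in t_0(V)$, there is a $j$ with $x\in O_j$ and $\infty\in S_j$. Hence $(x_k,0)\in t_0(V)$ for large $k$. But $t_0(x_k)=(x_k,1)$, a contradiction. ∎

**Proposition 4.3.** If $p$ is an effective descent morphism, then $p$ lifts $\mathbb Q$.

*Proof.* Let $c:\mathbb Q\to Y\subseteq\mathbb S^{\mathbb N}$ be continuous. Each coordinate is an open subset of $\mathbb Q$, so $c$ extends to a continuous map $\mathbb R\to\mathbb S^{\mathbb N}$. The preimage of $Y$ is a $G_\delta$ set. After pulling back, we may thus assume that $\mathbb Q\subseteq Y\subseteq\mathbb R$, with $Y$ Polish and $c$ the inclusion.

Let $A\subseteq X$ be the set of points over $\mathbb Q$. *We claim that $A$ is not $\mathbf\Pi^0_2$.*

Suppose it is. By (P1), its two pullbacks to $X\times_YX$ are the same sublocale, so it carries a descent datum. Hence $A\cong X\times_YZ$ for a locale $Z$ over $Y$. By (D1), $A\to Z$ is a regular epimorphism. Its kernel pair is
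$$X\times_YX\times_YZ\cong X\times_YA=A\times_YA.$$
So $\mathcal O(Z)$ consists of the opens of $A$ that are unions of fibres. The map $A\to\mathbb Q$ is a quotient map by Lemmas 4.1 and 2.2. Therefore $Z$ is the sublocale $\mathbb Q$ of $Y$.

By Baire's theorem, $G=Y\setminus\mathbb Q$ is a dense Polish subspace of $Y$. Two dense sublocales have dense intersection [I], so the locale $Z\times_YG$ is nonzero. Since $p$ is a pullback-stable epimorphism,
$$X\times_YZ\times_YG\cong A\times_YG$$
is nonzero. But this locale is countably presented and has no points, contradicting (P1). The claim follows.

Lemma 2.1 now gives $h:2^{\mathbb N}\to X$ with $D=h^{-1}A$ countable and dense. Put $g=ph$. The fibre of $g$ through a point of $D$ is closed and countable. So every neighbourhood of $d\in D$ contains some $d'\in D$ with $g(d')\ne g(d)$.

We can therefore choose recursively, for finite binary strings $s$, clopen sets $C_s$ of diameter at most $2^{-|s|}$ and points $d_s\in C_s\cap D$ such that
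$$C_{s0},C_{s1}\subseteq C_s,\qquad d_{s0}=d_s,\qquad g(C_{s0})\cap g(C_{s1})=\varnothing.$$
The set $C=\bigcap_n\bigcup_{|s|=n}C_s$ is a Cantor set on which $g$ is injective, hence an embedding. The set $D'=\{d_s\}_s$ is dense in $C$. Thus $g(D')\subseteq\mathbb Q$ is a copy of $\mathbb Q$, and $h\circ(g|_{D'})^{-1}$ lifts its inclusion. ∎

## 5. Arbitrary locales

Let $B$ be a Boolean locale and $V^B$ the Boolean-valued model of ZFC over $\mathcal O(B)$. "True in $V^B$" means true with Boolean value $1$. The sets and functions of $V^B$ form a category equivalent to $\mathrm{Sh}(B)$ [Be, Appendix]. By the module theorem, frames in $\mathrm{Sh}(B)$ are frames under $\mathcal O(B)$ [JT, VI.3].

Thus **$\mathbf{Loc}/B$ is equivalent to the category of locales of $V^B$**. A frame in $V^B$ corresponds to the frame of names for its elements. We record the standard consequences.

**(F1)** Pullbacks, embeddings, images and local homeomorphisms correspond under this equivalence.

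**(F2)** The locale $B\times X$ corresponds to the locale $X^B$ of $V^B$ with the same generators and relations as $X$, since the two have the same universal property. We write $p^B$ for the map corresponding to $B\times p$.

**(F3)** The locale $K[B]$ is the image of $\coprod_{t\in K}B\to B\times\mathbb R$, so it corresponds to the space $K$ in $V^B$. Maps $K[B]\to Y$ are therefore names for maps $K\to Y^B$. Self-embeddings over $B$ are names for self-embeddings of $K$.

A surjection $B'\to B$ makes $\mathcal O(B)$ a complete subalgebra of $\mathcal O(B')$. Composition with $\rho$ amounts to regarding a $B$-name as a $B'$-name. This can be checked on the jointly epimorphic sections $B'\times\{t\}$.

**(F4)** Being a coequalizer, an effective datum, a descent morphism, an effective descent morphism, or universally effective for sheaves holds in $\mathbf{Loc}/B$ exactly when it is true in $V^B$.

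Indeed, these conditions say that certain diagrams have completions, or unique completions. The maximum principle turns internal witnesses into names. A counterexample existing only with some nonzero Boolean value extends, by a trivial diagram on the complement, to a counterexample over $B$.

Call $B$ *adequate* for some locales if their chosen presentations are countable in $V^B$. The regular open algebra of $\kappa^{\mathbb N}$ collapses $\kappa$, so it is adequate for presentations of size at most $\kappa$. Any two Boolean locales admit surjections from a third, given by product forcing. A Boolean locale surjecting onto an adequate one is adequate.

**Lemma 5.1.** Let $B$ be adequate for $X$ and $Y$. The following are equivalent:

- (i) $p:X\to Y$ generically lifts $K$.
- (ii) In $V^B$, the map $p^B$ of quasi-Polish spaces lifts $K$.
- (iii) The condition defining generic lifting holds for this $B$, with $B'=B$.

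*Proof.* Conditions (ii) and (iii) are equivalent by (F3) and the maximum principle.

In $V^B$, one real codes both presentations and $p^B$. It codes the corresponding data in every further forcing extension. Since $K$ is countable, functions $K\to\mathbb S^{\mathbb N}$ and $K\to K$ are coded by reals. Continuity, being an embedding, taking values in $X^B$ or $Y^B$, and the equation $pl=ce$ are arithmetical in these codes.

Hence "suitable $e,l$ exist for $c$" is $\Sigma^1_1$, and "$p^B$ lifts $K$" is $\Pi^1_2$. Both statements are absolute between $V^B$ and its forcing extensions, by the theorems of Mostowski and Shoenfield [Je, Ch. 25].

Assume (i). For each name $c$, suitable $e,l$ exist in some $V^{B'}$, hence in $V^B$. This gives (ii).

Assume (ii), and let $c:K[B_1]\to Y$ be given. Choose $B'$ surjecting onto both $B$ and $B_1$. By absoluteness, (ii) holds for $B'$. Applying (iii) for $B'$ to $c\rho$ gives (i). ∎

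This proves the last paragraph of Theorem A. With Lemma 2.2, it also shows that generic lifting of $\omega^2+1$ implies generic lifting of $\omega+1$.

### Proof of Theorem A

*Necessity.* Each of the three descent properties passes from $p$ to $B\times p$, and then to $p^B$ by (F4). Take $B$ adequate, apply Section 4 inside $V^B$, and use Lemma 5.1.

*Sufficiency in (1).* Let $q:W\to Z$ be a pullback of $p$. Choose $B$ adequate for $X,Y,Z,W$. In $V^B$, the map $q^B$ lifts $\omega+1$. It is thus a quotient map of quasi-Polish spaces, hence a regular epimorphism of locales. So $B\times q$ is a regular epimorphism.

The projections $r_W:B\times W\to W$ and $r_Z:B\times Z\to Z$ are open surjections. In particular, $q$ is an epimorphism. If $U\in\mathcal O(W)$ is saturated, then $r_W^*U=(B\times q)^*U'$ for some open $U'$. The Beck–Chevalley identity for open maps gives
$$U=(r_W)_!\,r_W^*U=q^*(r_Z)_!\,U'.$$
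So $q$ is a regular epimorphism, and (D1) applies.

*Sufficiency in (2) and (3).* By (1), $p$ and all its pullbacks are descent morphisms. It remains to show that a descent datum $(E,\theta)$ is effective. Here $E$ is a sheaf in case (2) and any locale over $X$ in case (3).

Choose $B$ adequate for $X$, $Y$ **and $E$**. By Lemma 5.1, Proposition 3.3 applies in $V^B$. It gives a sheaf, respectively a locale, $Z'$ over $B\times Y$ and an isomorphism of descent data
$$\varphi:(B\times p)^*Z'\cong B\times E.$$

Consider the two pullbacks of $Z'$ to $B\times B\times Y$. Through $\varphi$, both induce the descent datum $B\times B\times E$. Since $B\times B\times p$ is a descent morphism, there is a unique isomorphism between them inducing the identity on this datum. It satisfies the cocycle condition because pullback along $B^3\times p$ is faithful.

By (D2), $Z'$ therefore descends along $B\times Y\to Y$ to a sheaf, respectively a locale, $Z$. By construction $\varphi$ respects the descent data for $B\times X\to X$. So it descends to an isomorphism $p^*Z\cong E$. This isomorphism respects $\theta$, because it does so after applying the faithful functor $B\times-$.

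*Ordered sheaves.* Finite limits of descent data are computed on the underlying sheaves. Hence descent data for ordered sheaves are the ordered objects in the category of descent data for sheaves. Effective descent for sheaves thus implies it for ordered sheaves. For the converse, equip sheaves with the discrete order, descend, and forget the order. ∎

## 6. Proof of Theorem B

Fix either objects or internal locales as the structure to be descended. Let $\mathcal D$ be the class of geometric morphisms universally effective for it. Let $\mathcal L$ be the class with the corresponding generic lifting properties. We use two general facts about descent [LZ, Lemma 3.1.2]:

- $\mathcal D$ is closed under pullback and composition, and $fg\in\mathcal D$ implies $f\in\mathcal D$.
- If $Z\to\mathcal G$ is in $\mathcal D$, then a morphism into $\mathcal G$ has effective descent provided its pullbacks to all the fibre powers $Z,\ Z\times_{\mathcal G}Z,\dots$ do.

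The class $\mathcal L$ is closed under pullback, by the universal property. It is also closed under composition: lift twice and compose the two embeddings, using (F3) to regard the first as an embedding over the second Boolean cover.

*The classes agree on locale maps.* By Theorem A, we need only show that effective descent after every localic base change implies it after any base change $\mathcal G\to Y$. Choose an open surjection $Z\to\mathcal G$ from a locale. It is a localic morphism, so all its fibre powers are locales. The second fact above applies.

*$\mathcal D\subseteq\mathcal L$.* Let $f:\mathcal F\to\mathcal E$ be in $\mathcal D$, and let $c:K[B]\to\mathcal E$. Choose an open surjection $W\to K[B]\times_{\mathcal E}\mathcal F$ from a locale. The locale map $W\to K[B]$ is in $\mathcal D$, hence in $\mathcal L$. Apply its lifting property to the identity of $K[B]$, and compose with $W\to\mathcal F$.

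*$\mathcal L\subseteq\mathcal D$.* Let $f\in\mathcal L$. Choose open surjections from locales $Y\to\mathcal E$ and $X\to Y\times_{\mathcal E}\mathcal F$. The second lies in $\mathcal D\subseteq\mathcal L$. So the locale map $X\to Y$ lies in $\mathcal L$, hence in $\mathcal D$. Then $X\to\mathcal E$ lies in $\mathcal D$ and factors through $f$. Thus $f\in\mathcal D$. ∎

## 7. Proof of Corollary C

The first implication is Plewe's theorem. The others follow from Theorem A.

**The first and third implications are strict.** We use the finite examples familiar from [JS]. Give $Y_n=\{0<\dots<n\}$ the topology of upper sets. Let $p_n:X_n\to Y_n$ be the map from the disjoint union of its $n$-element subspaces.

Every convergent sequence in a finite space has a constant subsequence, so $p_2$ lifts $\omega+1$. It does not lift $\omega^2+1$: take $y_{mn}=2$, $y_m=1$ and $y=0$. This settles the third implication.

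Every array in a finite space has a subarray with at most three values, so $p_3$ lifts $\omega^2+1$. A map $\mathbb Q\to Y_3$ takes its largest value on a nonempty open set, so $p_3$ lifts $\mathbb Q$. Thus $p_3$ is an effective descent morphism of locales.

Suppose $p=p_3$ were a triquotient surjection. There would be a monotone $p_\#:\mathcal O(X_3)\to\mathcal O(Y_3)$ with
$$p_\#(U\cap p^{-1}V)=p_\#U\cap V,\qquad p_\#(U\cup p^{-1}V)=p_\#U\cup V.$$
These identities show that $p_\#$ preserves top and bottom, and that whether $i\in p_\#U$ depends only on $U\cap p^{-1}(i)$. Put $U_0=X_3$ and $U_{i+1}={\uparrow}(U_i\cap p^{-1}(i))$. Inductively, $i\in p_\#U_{i+1}$ for $i\le3$. So $U_4\ne\varnothing$, and the whole chain $0<1<2<3$ lifts to $X_3$. This is impossible.

**The second implication is strict.** Let $K=\omega^2+1$ and $P=C(K,\mathbb R)$. Refine the uniform topology of $P$ to a Polish topology in which each of the countably many Borel sets $\{c:c(t)\in\mathbb Q\}$, for $t\in K$, is clopen [K, §13.A]. Let
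$$p:P\times K\to\mathbb R,\qquad p(c,t)=c(t).$$
Every $c:K\to\mathbb R$ lifts, by $t\mapsto(c,t)$. So $p$ is universally effective for sheaves.

The complement of $p^{-1}\mathbb Q$ is the $F_\sigma$ set $\bigcup_t\{c:c(t)\notin\mathbb Q\}\times\{t\}$. But $\mathbb Q$ is not $G_\delta$ in $\mathbb R$. By Lemma 3.2, $p$ does not lift $\mathbb Q$. So it is not an effective descent morphism of locales.

**This map is an effective descent morphism of spaces.** The criterion of [RT] for a surjection $p$ is as follows. Let ultrafilters $\mathfrak b_i$ converge to points $b_i$ of the base, for $i\in I$, and let $b_i\to b$ along an ultrafilter $\mathfrak u$ on $I$. Let $A_i$ be the set of adherent points of $p^{-1}\mathfrak b_i$ in the fibre over $b_i$. Then some point over $b$ must lie in the closure of $\bigcup_{i\in J}A_i$ for every $J\in\mathfrak u$.

Suppose this fails. By second countability, there are increasing opens $O_m$ covering $p^{-1}(b)$ and indices $i_m$ with $b_{i_m}\to b$ and $O_m\cap A_{i_m}=\varnothing$. For each $m$, cover $O_m\cap p^{-1}(b_{i_m})$ by opens $O_{mn}$, increasing in $n$, with $p(O_{mn})\notin\mathfrak b_{i_m}$. Choose $y_{mn}\to b_{i_m}$ with $y_{mn}\notin p(O_{mn})$.

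Lift a subarray to $x_{mn}\to x_m\to x$. For large $m$ we have $x_m\in O_m$, and then $x_{mn}\in O_{mn}$ for large $n$. This contradicts the choice of $y_{mn}$. ∎
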